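\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{\delta_{\mathsf{a}}}
\newcommand{\db}{\delta_{\mathsf{b}}}

\title{Whitehead products, general position, and spaces of long links}
\author{Claude}
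\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koytcheff showed that in codimension at least three, the first nontrivial homotopy group of the space of long knots is generated by joining the components of a parametrized Borromean link or of the graph of a Hopf map. He also found generators for spaces of long links in the same degree. We give a short proof of his theorem. Samelson's formula replaces the configuration space integrals, and one Mayer--Vietoris sequence replaces both the rational homotopy calculations and Haefliger's classification of links. The argument works over the integers for any number of components, so it also removes the restrictions on the source dimension, as Koytcheff conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\LL_{m\cdot p}^n$ be the space of long links $\coprod_1^m\R^p\hookrightarrow\R^n$, and let $\K_p^n$ be the space of long knots, which is the case $m=1$. We assume that $1\le p\le n-3$ and $2n-3p-3\ge 0$. We hold the codimension fixed, put $k:=n-p-1\ge 2$, and study the groups
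\[
\Gamma_m^p:=\pi_{2n-3p-3}\,\LL_{m\cdot p}^n=\pi_{2k-1-p}\,\LL_{m\cdot p}^{k+p+1}.
\]
For knots, this is the lowest degree with a nonzero homotopy group. The culminating result of Koytcheff's paper \cite[Theorem E]{Koy} builds generators of these groups from configuration spaces by two operations. Graphing $G$ turns a loop of links into a link of one dimension more, and joining $J$ merges the last two components.

We give a simpler proof of that theorem, in three steps.
\begin{itemize}
\item Graphing maps $\Gamma_m^1$ onto $\Gamma_m^p$, so it is enough to find integral generators for $p=1$.
\item In loop space homology, a Whitehead product becomes a commutator. Each of its two terms is the resolution of a braid with two double points, so the effect of joining can be read from a word of four letters.
\item If all strands but one are held straight, the links form the intersection of two open sets: the arcs that miss the straight strands, and the arcs that are embedded. General position and the Mayer--Vietoris sequence show that this intersection contributes just one generator for each straight strand, beyond those coming from braids and knots.
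\end{itemize}

\subsection{Previous related results}

Haefliger computed the groups of isotopy classes of spherical knots \cite{HaeKnots} and links \cite{HaeLinks} when $2n-3p-3=0$. Budney \cite{Bud} showed that $\Gamma_1^p$ is $\Z$ if $p=1$ or $n-p$ is odd, and is $\Z/2$ otherwise. He found a generator for $p=1$ by resolving a singular knot, and he carried it to larger $p$ by graphing, using Goodwillie's estimates for concordance embeddings \cite{Goo}. Graphing is used in the same way for links in \cite{Koy} and by Botvinnik and Watanabe \cite[Theorem 2.3]{BW}.

The proof in \cite{Koy} identifies Whitehead products with resolved singular braids by pairing both against a basis of configuration space integrals. This rests on two earlier papers relating those integrals to Chen's. To show that the resulting classes generate, it uses the rational homotopy groups given by embedding calculus and graph complexes, a comparison of long and spherical links, Haefliger's classification of links of two and three components, and Theorems A, C, and D of \cite{Koy}. We need none of these. We know of no other proof of the whole theorem. A close relative of its statement on the Borromean rings for $p=1$ is due to Kosanovi\'c \cite{Kos}, who realizes Whitehead products of meridians by families of arcs and detects them in the Goodwillie--Weiss tower.

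Several of our ingredients come from this earlier work. The idea of joining resolved singular braids and comparing the result with Budney's generator is Koytcheff's, as is splitting off the braids by a projection. The resolution cycles are those of Cattaneo, Cotta-Ramusino, and Longoni \cite{CCL}. Studying embeddings through the singular maps in a contractible function space is Vassiliev's method \cite{Vas}. What we add is the direct use of Samelson's formula in Section \ref{S:Knots} and the Mayer--Vietoris argument in Section \ref{S:MV}.

\subsection{Main results and organization}

Let $b_{ji}\in\pi_k\Conf(m,\R^{k+1})$ be the class in which point $j$ orbits point $i$. For $\alpha\in\pi_{2k-1}S^k$, set
\[
z(\alpha):=G^p(b_{21}\circ\alpha)\in\Gamma_2^p,\qquad
\beta:=G^p[b_{21},b_{31}]\in\Gamma_3^p,\qquad
w:=J\beta\in\Gamma_2^p,\qquad
\kappa:=Jw\in\Gamma_1^p.
\]
Brackets are Whitehead products, and we use one symbol for a map and the homomorphisms it induces. The classes $\beta$, $w$, and $\kappa$ play the roles of the Borromean rings, the Whitehead link, and the trefoil. For $S\subset\{1,\dots,m\}$, the map $\iota_S$ places a link on the components labeled by $S$.

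\begin{mainthm}\label{T:A}
Let $1\le p\le n-3$ and $2n-3p-3\ge0$, and put $k=n-p-1$.
\begin{itemize}
\item[(a)] For $n-p$ odd, the homomorphism $Jz\colon\pi_{2k-1}S^k\to\Gamma_1^p$ takes the Whitehead square $[\id,\id]$ to twice a generator. For $n-p=3,5,9$, it takes the Hopf map to a generator.
\item[(b)] The class $\kappa$ generates $\Gamma_1^p$.
\item[(c)] For every $m$, the group $\Gamma_m^p$ is generated by the classes
\begin{equation}\label{E:Gens}
\iota_i\kappa,\qquad \iota_{ij}w,\qquad \iota_{ij}z(\alpha),\qquad \iota_{ij\ell}\beta .
\end{equation}
Here the subscripts range over the subsets of $\{1,\dots,m\}$ of the indicated sizes, and $\alpha$ ranges over a generating set of $\pi_{2k-1}S^k$. For $p=1$, the map $z$ is injective, and $\Gamma_2^1$ is the direct sum of its image and a free abelian group with basis $\iota_1\kappa,\iota_2\kappa,w$.
\end{itemize}
\end{mainthm}

This is \cite[Theorem E]{Koy}, with a stronger part (c). There, generation is proved for $m=2$, $p\ge2$ and for $m\ge3$, $p\ge3$, and $\Gamma_2^1$ is described modulo torsion. Remark \ref{R:Basis} recovers that description, with a small correction for $n=4,6,10$.

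Apart from classical topology, the proof quotes Goodwillie's estimates (Theorem \ref{T:Goodwillie}) and Budney's theorem on $1$-dimensional knots (Theorem \ref{T:Budney}). Both are also inputs to the original proof. No result of \cite{Koy} is assumed.

A short supplement, not needed for Theorem \ref{T:A}, finds all the relations.

\begin{mainthm}\label{T:B}
Under the same hypotheses, the classes \eqref{E:Gens} give a decomposition
\[
\Gamma_m^p\cong(\Gamma_1^p)^{m}\oplus(\Gamma_1^p)^{\binom m2}\oplus(\pi_{2k-1}S^k)^{\binom m2}\oplus\Z^{\binom m3}.
\]
\end{mainthm}

In particular, if no $\alpha$ is redundant, then no class in \eqref{E:Gens} is redundant. This confirms \cite[Conjecture 5.11]{Koy}.

Section \ref{S:Defs} sets up the spaces and maps, and Section \ref{S:Surj} reduces the problem to $p=1$. Theorem \ref{T:A} is proved in Section \ref{S:Main} and Theorem \ref{T:B} in Section \ref{S:Relations}.

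\section{Key definitions}\label{S:Defs}

Put $I:=[-1,1]$ and $C:=(-1,1)^{k+1}$. For each $m$, fix points $x_1,\dots,x_m\in C$, in order along the first axis. Loops are smooth maps from $\R$ that are constant at the basepoint outside $I$. Homology has integer coefficients, and $h$ is the Hurewicz map.

\subsection{Spaces of long maps, long links, and configurations}

\begin{definition}
A \textbf{long map} is a smooth map $f=(f_1,\dots,f_m)\colon\coprod_1^m\R^p\to\R^{k+1}\times\R^p=\R^n$ such that each $f_j$ takes $(-1,1)^p$ into $(-1,1)^n$ and agrees elsewhere with $e_j(t):=(x_j,t)$. The long maps form a convex set, which we give the $C^\infty$ topology and the basepoint $e=(e_1,\dots,e_m)$. The space $\LL_{m\cdot p}^n$ of \textbf{long links} is the subspace of embeddings.
\end{definition}

Putting $p=0$ gives the configuration space $\Conf(m,C)\cong\Conf(m,\R^{k+1})$. It is $(k-1)$-connected, and the $b_{ji}$ with $i<j$ form a basis of its $k$-th homotopy group. The coefficient of $b_{ji}$ in a class is the degree of the direction from point $i$ to point $j$. We need one standard braid relation; compare \cite{CG}.

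\begin{lemma}\label{L:Braid}
In $\pi_{2k-1}\Conf(3,C)$ we have $[b_{21},b_{31}]=\pm[b_{31},b_{32}]$.
\end{lemma}

\begin{proof}
The map $S^k\times S^k\to\Conf(3,C)$ given by $(u,v)\mapsto(0,v/2,u/4)$ restricts to $b_{31}$ on the first factor and to $b_{21}\pm b_{32}$ on the second. Hence $[b_{31},b_{21}\pm b_{32}]=0$.
\end{proof}

The advantage of the bracket $[b_{31},b_{32}]$ is that only the last point moves.

\subsection{Stacking, graphing, joining, and inclusion maps}

\textbf{Stacking} two links in the last coordinate makes $\LL_{m\cdot p}^n$ an H-space. The \textbf{graphing map} is defined for $p\ge0$ by
\[
G\colon\Omega\LL_{m\cdot p}^n\to\LL_{m\cdot(p+1)}^{n+1},\qquad (G\omega)_j(y,t):=(\omega(t)_j(y),\,t).
\]
It takes concatenation to stacking. The other maps we need are instances of one construction, which inserts a link into a box meeting the standard link.

\begin{definition}\label{D:Insertion}
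Let $\phi\colon I^{k+2}\to I^{k+2}$ and $\tau\colon\coprod_1^rI\to\coprod_1^mI$ be smooth embeddings, with $\tau$ increasing on each interval. Suppose that the standard $1$-dimensional links satisfy $\phi\circ e=e\circ\tau$, and that the image of $\phi$ meets the standard $m$-component link only in the image of $e\circ\tau$. The associated \textbf{insertion map} takes a long map $f$ with $r$ components to the long map with $m$ components that equals
\[
(\phi\times\id)\circ f\circ(\tau\times\id)^{-1}
\]
on $(\operatorname{im}\tau)\times I^{p-1}$ and equals $e$ elsewhere. We use two cases.
\begin{itemize}
\item For the \textbf{joining map} $J$, we have $r=m+1$. The map $\tau$ sends interval $j$ into interval $j$ for $j\le m$, and it sends interval $m+1$ into interval $m$, after the image of interval $m$.
\item For the \textbf{inclusion} $\iota_S$ with $S=\{s_1<\dots<s_r\}$, the map $\tau$ identifies interval $j$ with interval $s_j$. We take $\phi=\psi\times\id_I$, where $\psi$ is an orientation-preserving self-embedding of $I^{k+1}$.
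\end{itemize}
\end{definition}

These are the constructions of \cite[Section 2]{Koy}, where $\phi$ for $J$ is obtained by dragging the last strand along a path and rescaling. Our arguments apply to every choice of $\phi$.

Insertions create no new singularities, so they take links to links. They commute with $G$ for $p\ge1$, since they do not involve the coordinate that $G$ adds. Inclusions commute with $G$ for $p=0$ too, where they apply $\psi$ to a configuration and add stationary points; this sends $b_{ji}$ to $b_{s_js_i}$. Since $k+1\ge3$, the embedding $\psi$ is unique up to isotopy. So up to homotopy, a composite of inclusions is an inclusion, and $\iota_S$ is a section of the map that deletes the components outside $S$. Such restriction maps are fibrations \cite{Pal}.

\section{Surjectivity of graphing in a range}\label{S:Surj}

In this section we run Budney's reduction to $p=1$ with any number of components.

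For a compact neat submanifold $P\subset N$, let $\CE(P,N)$ be the space of \textbf{concordance embeddings}. These are the embeddings $P\times I\to N\times I$ that are standard near $P\times\{-1\}\cup\partial P\times I$ and for which the preimage of $N\times\{\pm1\}$ is $P\times\{\pm1\}$. As usual, it makes no difference to weak homotopy types whether embeddings are standard near the boundary or only to infinite order along it.

\begin{theorem}[Goodwillie]\label{T:Goodwillie}
Let $p,q\le n-3$.
\begin{itemize}
\item[(a)] If $P^p$ and $Q^q$ are disjoint compact neat submanifolds of $D^n$, then $\CE(P,D^n-Q)\to\CE(P,D^n)$ is $(2n-p-q-4)$-connected.
\item[(b)] For the standard disk $D^p\subset D^n$, the space $\CE(D^p,D^n)$ is $(2n-2p-5)$-connected.
\end{itemize}
\end{theorem}

Part (a) is the sharp form of Morlet's disjunction lemma, the first case of \cite[Theorem D]{Goo}; see also \cite[Section 2.5]{GKK}. For part (b), see \cite[pp.~9--10]{Goo} and \cite[Section 1]{Bud}.

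\begin{proposition}\label{P:Surj}
The map $G^{p-1}\colon\Gamma_m^1\to\Gamma_m^p$ is surjective for all $m$ and all $1\le p\le 2k-1$.
\end{proposition}

\begin{proof}
Let $Q_j\subset I^n$ be the union of the first $j$ standard $p$-disks, and let $P$ be the $m$-th disk. In the fibration
\[
\CE(P,I^n-Q_{m-1})\to\CE(Q_m,I^n)\to\CE(Q_{m-1},I^n),
\]
the fiber is $(2k-3)$-connected by Theorem \ref{T:Goodwillie}. By induction on $m$, so is $\CE(Q_m,I^n)$.

Restriction to the top face gives another fibration
\[
\LL_{m\cdot(p+1)}^{n+1}\to\CE(Q_m,I^n)\to\LL_{m\cdot p}^n .
\]
Its connecting map is $G$. Indeed, a loop $\omega(s)$ in the base lifts to the path of concordance embeddings $(y,t)\mapsto(\omega(s+t-1)(y),t)$, $s\in I$, which runs from $e$ to $G\omega$. Thus $G\colon\pi_{i+1}\LL_{m\cdot p}^n\to\pi_i\LL_{m\cdot(p+1)}^{n+1}$ is onto for $0\le i\le2k-3$. The map $\Gamma_m^p\to\Gamma_m^{p+1}$ is the case $i=2k-2-p$, which is in this range for $1\le p\le 2k-2$.
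\end{proof}

When $\Gamma_m^p$ is a set of path components, the proposition also shows that it is an abelian group under stacking and that $J$ and $\iota_S$ induce homomorphisms.

\section{Homotopy classes of long knots and links from Whitehead products}\label{S:Main}

Until Section \ref{S:Proof} we take $p=1$, so $n=k+2$, and we call components strands. We abbreviate
\[
\LL_m:=\LL_{m\cdot1}^{n},\qquad \K:=\LL_1,\qquad d:=2k-2,
\]
so that $\Gamma_m^1=\pi_d\LL_m$. Section \ref{S:Tori} describes some classes in $H_d\LL_m$, and Section \ref{S:Knots} expresses our homotopy classes in terms of them. Section \ref{S:MV} determines what is gained by adding a strand.

By general position we mean the multijet transversality theorem \cite[Chapter II, Theorem 4.13]{GG}. A compact family of long maps has no singularities near the ends $t=\pm1$, so all perturbations can be supported away from the ends.

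\subsection{Homology classes from singular links}\label{S:Tori}

A \textbf{singular link} is an immersed long map whose only self-intersections are two double points, each with linearly independent tangent vectors. Name the double points $\mathsf a$ and $\mathsf b$. The \textbf{diagram} of the singular link lists them in the order in which they are met, with bars between strands. For example, in $(\mathsf{a|bab})$ the second strand crosses itself, and it meets the first strand between its two visits to that crossing.

Let $f(s)=f(t)$ be the double point $\mathsf a$, and let $N_{\mathsf a}\cong\R^k$ be the orthogonal complement of its two tangent vectors. For a long map $g$ near $f$, the implicit function theorem gives a unique $(s',t')$ near $(s,t)$ with $g(t')-g(s')\in N_{\mathsf a}$. Call this vector $\da(g)$, and define $\db(g)$ in the same way. The double point $\mathsf a$ persists in $g$ exactly when $\da(g)=0$. So $g$ is an embedding exactly when $\da(g)$ and $\db(g)$ are both nonzero.

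\begin{definition}
An \textbf{unfolding} of $f$ is a smooth family of long maps $f^y$, for $y$ near $0\in\R^{2k}$, such that $f^0=f$ and $(\da(f^y),\db(f^y))$ is a system of local coordinates at $y=0$. Its \textbf{torus} is the family $S^{k-1}\times S^{k-1}\to\LL_m$ given by $|\da|=|\db|=\eps$, for small $\eps>0$.
\end{definition}

For instance, we get an unfolding by pushing one branch at each double point in the normal directions, using a bump function. Its torus is the usual resolution cycle of \cite{CCL}.

\begin{theorem}[Budney {\cite[Section 3]{Bud}}]\label{T:Budney}
The space $\K$ is $(d-1)$-connected. The group $\pi_d\K\cong H_d\K$ is infinite cyclic, and it is generated by the resolution cycle of a singular knot with diagram $(\mathsf{abab})$.
\end{theorem}

\begin{lemma}\label{L:Tori}\
\begin{itemize}
\item[(a)] Up to sign, the class in $H_d\LL_m$ of the torus of an unfolding depends only on the diagram $D$. We denote it by $T(D)$.
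\item[(b)] Up to sign, $J$ acts on these classes by erasing the last bar of $D$, and $\iota_S$ acts by adding strands without letters.
\item[(c)] If the two occurrences of a letter are adjacent on one strand, then $T(D)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Parametrize two unfoldings of $f$ by the coordinates $(\da,\db)$. Their convex combinations are unfoldings, because the derivative of $(\da,\db)(f^y)$ at $0$ is linear in $\partial_yf^y|_{y=0}$. So the class depends only on $f$. It is locally constant in $f$, since $g+f^y-f$ is an unfolding of any singular link $g$ near $f$.

It remains to connect two singular links with the same diagram. After an isotopy of the parametrization, their double points have the same preimages. The long maps with these two prescribed coincidences form a convex set. In that set, an additional double point has codimension $k\ge2$. A zero derivative, dependent tangents at a prescribed double point, or a point of higher multiplicity has larger codimension. A generic path in the set therefore consists of singular links.

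(b) The torus generates $H_d$ of the complement of $\{\da=0\}\cup\{\db=0\}$ in a small box of parameters. These two loci, and the transversality condition that defines an unfolding, are unaffected by diffeomorphisms of the source and target. So an insertion takes unfoldings to unfoldings and preserves their classes up to sign. The new diagram is read from $\tau$.

(c) Say the letter is $\mathsf b$. By (a), we may take $\mathsf b$ to be a curl in a small box, inserted into a straight piece of one strand, with the box disjoint from the rest of the link. Unfold $\mathsf b$ inside the box and $\mathsf a$ outside it. The resolutions of the curl form a map $S^{k-1}\to\K$, which is nullhomotopic by Theorem \ref{T:Budney} since $k-1<d$. So the torus is homotopic to a map that factors through the other sphere $S^{k-1}$, and its class vanishes.
\end{proof}

\subsection{The Borromean rings and the Whitehead square in homology}\label{S:Knots}

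Let $X:=C-\{x_1,\dots,x_{m-1}\}$, based at $x_m$. We view it as the subspace of $\Conf(m,C)$ in which only the last point moves. It is homotopy equivalent to a wedge of $k$-spheres, represented by the $b_{mj}$ with $j<m$.

Let $t_j\in H_{k-1}\Omega X$ be the Hurewicz image of the adjoint of $b_{mj}$. Samelson's formula \cite{Sam} says that the Hurewicz image of the adjoint of $[b_{mi},b_{mj}]$ is, up to sign, the graded commutator
\begin{equation}\label{E:Samelson}
t_it_j+(-1)^kt_jt_i
\end{equation}
in the Pontryagin ring $H_*\Omega X$.

\begin{proposition}\label{P:Hurewicz}
We have $h(w)=\pm T(\mathsf{a|bab})$ and $h(\kappa)=\pm T(\mathsf{abab})$. If $k$ is even, then $h(Jz[\id,\id])=\pm2T(\mathsf{abab})$.
\end{proposition}

\begin{proof}
Choose a loop in $C$ at $x_m$ that passes once through $x_j$, with nonzero velocity, and misses the other punctures. Near that moment, push it by a small normal vector $u\in\R^k$. The loops with $|u|=\eps$ lie in $X$ and sweep out a small sphere around $x_j$, so they represent $\pm t_j$.

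Concatenate such a family for $x_i$ with one for $x_j$, and take graphs. The result is an unfolding of a singular braid whose last strand meets strand $i$ and then, higher up, strand $j$. Its torus represents $\pm G(t_it_j)$, by the definition of the Pontryagin product. Hence \eqref{E:Samelson} and Lemma \ref{L:Braid} give
\[
h(\beta)=\pm T(\mathsf{a|b|ab})\pm T(\mathsf{a|b|ba}),
\qquad
h(z[\id,\id])=\pm2T(\mathsf{ab|ab})\quad\text{for $k$ even}.
\]
Now erase bars by Lemma \ref{L:Tori}(b), and note that $T(\mathsf{a|bba})=0$ by Lemma \ref{L:Tori}(c).
\end{proof}

\subsection{A Mayer--Vietoris sequence for the last strand}\label{S:MV}

Fix $m\ge2$. Let $M$ be the convex space of long maps $f$ with $f_j=e_j$ for all $j<m$. Consider its open subsets
\[
U:=\{f: f_m\text{ misses the other strands}\},\qquad
V:=\{f: f_m\text{ is an embedding}\}.
\]
Their intersection $E:=U\cap V$ is the fiber of the map $\LL_m\to\LL_{m-1}$ that deletes the last strand. Since $k\ge2$, general position shows that $E$ and all the $\LL_m$ are connected. Let $F$ be the homotopy fiber of the diagonal map $E\to U\times V$.

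\begin{lemma}\label{L:Split}
Stacking the maps $\iota_{\{1,\dots,m-1\}}$, $G$, $\iota_m$, and $F\to E\subset\LL_m$ gives a weak equivalence
\[
\LL_{m-1}\times\Omega X\times\K\times F\longrightarrow\LL_m .
\]
It identifies $\pi_*F$ with the kernel of $\pi_*E\to\pi_*U\oplus\pi_*V$.
\end{lemma}

\begin{proof}
A point of $U$ is a loop in $X$ together with a height function, and the height functions form a convex set. So $G\colon\Omega X\to U$ is an equivalence. The map $\iota_m\colon\K\to V$ is an equivalence as well. On the other hand, $G\colon\Omega X\to V$ extends over the contractible space $\Omega C$, and $\iota_m\colon\K\to U$ extends over the contractible space of long maps with one strand.

The homotopy sequence of $F\to E\to U\times V$ therefore splits. Thus $F$ is connected and $\pi_*E=\pi_*\Omega X\oplus\pi_*\K\oplus\pi_*F$, where $\pi_*F$ is the stated kernel. The section $\iota_{\{1,\dots,m-1\}}$ gives $\pi_*\LL_m=\pi_*\LL_{m-1}\oplus\pi_*E$. Finally, stacking induces addition on homotopy groups.
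\end{proof}

We will control $F$ by the Mayer--Vietoris sequence
\begin{equation}\label{E:MV}
H_{i+1}(U\cup V)\xrightarrow{\ \partial\ }H_iE\longrightarrow H_iU\oplus H_iV .
\end{equation}

\begin{lemma}\label{L:GenPos}
The space $U\cup V$ is $d$-connected. The image of $\partial$ in $H_dE$ is generated by tori of singular links in $M$ whose last strand meets one other strand once and crosses itself once.
\end{lemma}

\begin{proof}
Let $q\le2k$. A map $S^{q-1}\to U\cup V$ is homotopic to a smooth family, which extends by convexity to a smooth family $D^q\to M$. Put this family in general position. A member with last strand $g$ lies outside $U\cup V$ exactly when both of the following hold:
\begin{itemize}
\item[(i)] there is a \emph{meeting} $g(u)\in\{x_j\}\times\R$ for some $j<m$;
\item[(ii)] there is a \emph{crossing} $g(s)=g(t)$ with $s<t$, or a zero of $g'$.
\end{itemize}
A meeting imposes $k+1$ equations on one source point, and a crossing imposes $k+2$ equations on two. So a meeting and a crossing with $u,s,t$ distinct occur together in codimension $2k$. Every other possibility has larger codimension, and so does not occur in our family:
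\begin{itemize}
\item a crossing that lies on a fixed strand imposes $2k+3$ equations on two source points;
\item a meeting and a zero of $g'$ impose $2k+3$ equations on at most two source points;
\item in the remaining cases, a further meeting or crossing, or a pair of dependent tangents at a double point, raises the codimension from $2k$ by at least $k$.
\end{itemize}

For $q<2k$ the whole disk thus lies in $U\cup V$. So this space is $d$-connected, and by the Hurewicz theorem every class in $H_{d+1}(U\cup V)$ is represented by a map from $S^{2k-1}$.

Now let $q=2k$. Each member outside $U\cup V$ is a singular link with one meeting $\mathsf a$ and one crossing $\mathsf b$, and transversality there says that the family is an unfolding. These parameter values are therefore isolated. They form a closed set, so there are finitely many. The sphere $\partial D^{2k}$ is then homologous in $U\cup V$ to the sum of the boundaries of small boxes $\{|\da|\le\eps,\ |\db|\le\eps\}$ around them.

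On such a box, $U$ is given by $\da\ne0$ and $V$ by $\db\ne0$. Up to homotopy, this covers the boundary of the box by the two pieces of
\[
S^{2k-1}=(S^{k-1}\times D^k)\cup(D^k\times S^{k-1}).
\]
By naturality, $\partial$ takes its fundamental class to the class of the torus $|\da|=|\db|=\eps$.
\end{proof}

\begin{proposition}\label{P:Fiber}
The subgroup $\pi_dF$ of $\pi_d\LL_m$ is generated by the classes $\iota_{jm}w$ with $j<m$, and $h\colon\pi_d\LL_m\to H_d\LL_m$ is injective on it.
\end{proposition}

\begin{proof}
By Lemma \ref{L:Split}, the map $F\to\LL_m$ is injective on homology, and hence so is $F\to E$. The maps from $F$ to $U$ and $V$ are nullhomotopic. So for $i>0$, the group $H_iF$ injects into the image of $\partial$ in \eqref{E:MV}, and by Lemma \ref{L:GenPos} it vanishes for $0<i<d$. The group $\pi_1F$ is abelian, since it is a subgroup of $\pi_1$ of an H-space. As $d\ge2$, the Hurewicz theorem shows that $F$ is simply connected and then that $\pi_dF\cong H_dF$. This proves the injectivity of $h$ on $\pi_dF$.

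The tori in Lemma \ref{L:GenPos} have the letter $\mathsf a$ on some strand $j<m$, and one of the words
\[
\mathsf{abb},\qquad\mathsf{bab},\qquad\mathsf{bba}
\]
on the last strand. In $H_d\LL_m$, the first and third vanish by Lemma \ref{L:Tori}(c), and the second is $\pm h(\iota_{jm}w)$ by Proposition \ref{P:Hurewicz}. So $h(\pi_dF)$ lies in the span of the $h(\iota_{jm}w)$. By injectivity, it only remains to check that $\iota_{jm}w$ lies in $\pi_dF$.

Sending a loop $\gamma$ at $x_3$ to $\iota_{jm}J(e_1,e_2,G\gamma)$ defines a map $\Omega C\to M$. It takes $\Omega(C-x_1)$ into $U$ and $\Omega(C-x_2)$ into $V$. By Lemma \ref{L:Braid}, its restriction $\Omega(C-\{x_1,x_2\})\to E$ takes the adjoint of $[b_{31},b_{32}]$ to $\pm\iota_{jm}w$. This bracket vanishes when either puncture is filled in, because one of its entries does. Hence $\iota_{jm}w$ comes from $\pi_dE$ and dies in both $U$ and $V$, as required.
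\end{proof}

\subsection{Generators for knots and links of all dimensions}\label{S:Proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
First let $p=1$. By Proposition \ref{P:Hurewicz} and Theorem \ref{T:Budney}, the class $\kappa$ generates $\Gamma_1^1\cong\Z$, and $Jz[\id,\id]=\pm2\kappa$ when $k$ is even. Suppose $k=2$, $4$, or $8$, and let $\eta$ be the Hopf map. The Hopf invariant has finite kernel \cite{Ser}, and its value on $[\id,\id]$ is $\pm2$. So $[\id,\id]$ agrees with $\pm2\eta$ modulo torsion, and $Jz(\eta)=\pm\kappa$. This proves (a) and (b).

For (c), let $m\ge2$. Lemma \ref{L:Split} and Proposition \ref{P:Fiber} give
\begin{equation}\label{E:Induction}
\Gamma_m^1=\Gamma_{m-1}^1\ \oplus\ \pi_{2k-1}X\ \oplus\ \Z\,\iota_m\kappa\ \oplus\ \langle\iota_{jm}w: j<m\rangle .
\end{equation}
By Hilton's theorem \cite{Hil}, and because triple brackets first appear in degree $3k-2>2k-1$,
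\begin{equation}\label{E:Hilton}
\pi_{2k-1}X=\bigoplus_{j<m}b_{mj}\circ\pi_{2k-1}S^k\ \oplus\bigoplus_{i<j<m}\Z\,[b_{mi},b_{mj}].
\end{equation}
Graphing takes $b_{mj}\circ\alpha$ to $\iota_{jm}z(\alpha)$, and by Lemma \ref{L:Braid} it takes $[b_{mi},b_{mj}]$ to $\pm\iota_{ijm}\beta$. By induction on $m$, the classes \eqref{E:Gens} generate $\Gamma_m^1$. The class $w$ has infinite order because $Jw=\kappa$. So for $m=2$, formula \eqref{E:Induction} is the asserted direct sum.

Now let $p$ be arbitrary. The homomorphism $G^{p-1}\colon\Gamma_m^1\to\Gamma_m^p$ commutes with $J$ and $\iota_S$, so it takes $z(\alpha)$, $\beta$, $w$, and $\kappa$ to the classes with the same names. It is onto by Proposition \ref{P:Surj}. Therefore the identities and generating sets just found carry over to $\Gamma_m^p$.
\end{proof}

\begin{remark}[A basis modulo torsion for $p=1$]\label{R:Basis}
For $k$ odd, $\pi_{2k-1}S^k$ is finite \cite{Ser}, so $\iota_1\kappa,\iota_2\kappa,w$ form a basis of $\Gamma_2^1$ modulo torsion. For $k$ even, one must add $z(\alpha)$ for a class $\alpha$ whose Hopf invariant generates the image of that invariant. By Adams' theorem \cite{Ada}, we may take $\alpha=[\id,\id]$ unless $k=2,4,8$. This is the basis in \cite[Theorem E(c)]{Koy}. In the three exceptional cases $n=4,6,10$, the classes listed there form a rational basis but span a subgroup of index $2$ modulo torsion. To get an integral basis, $[\id,\id]$ has to be replaced by the Hopf map.
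\end{remark}

\section{Relations among the generators}\label{S:Relations}

We finish by proving Theorem \ref{T:B}. Here we use Budney's calculation of $\Gamma_1^p$: it is $\Z/2$ if $k$ is odd and $p\ge2$, and it is $\Z$ otherwise.

\begin{lemma}\label{L:Order}
The classes $w\in\Gamma_2^p$ and $\kappa\in\Gamma_1^p$ have the same order.
\end{lemma}

\begin{proof}
Since $Jw=\kappa$, it suffices to show that $2w=0$ when $k$ is odd and $p=2$. We start with $p=1$. Let $\sigma$ be the reflection in the last coordinate of $\R^{k+2}$, and define an involution $R$ on long maps by $(Rf)_j(t):=\sigma f_j(-t)$.

At each double point $f(s)=f(t)$, let $s$ be the preimage that comes first in the diagram. Orient the normal space $N$ so that $(f'(s),f'(t),N)$ is positive. This orients the tori, compatibly with the deformations in Lemma \ref{L:Tori}(a). The involution $R$ preserves the diagram $(\mathsf{a|bab})$ and acts on tangent vectors by $-\sigma$. At $\mathsf a$ it keeps the order of the branches and acts on $\da$ by $\sigma$, which changes the orientation by $-1$. At $\mathsf b$ it exchanges the branches and acts on $\db$ by $-\sigma$, which changes the orientation by $-\det(-\sigma)=(-1)^k$. So for $k$ odd, $R$ fixes $h(w)$. As $R$ preserves $U$ and $V$, it preserves $\pi_dF$, and Proposition \ref{P:Fiber} gives $Rw=w$.

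On $2$-dimensional long links, conjugation by the half turn in the last two coordinates is based homotopic to the identity: shrink the supports in those coordinates, and then rotate. This conjugation takes the graph of a loop $\omega(t)$ to the graph of $R\omega(-t)$. Hence $Gw=-GRw=-Gw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Each of $z(\alpha)$, $\beta$, and $w$ vanishes when any one component is deleted. For the first two this holds already in the configuration space, and for $w$ it follows from $w\in\pi_dF$. Write a relation among the classes \eqref{E:Gens} as $\sum_S\iota_Sy_S=0$. Deleting the components outside a set $S'$ kills the terms with $S\not\subset S'$. By induction on $|S'|$, every $y_{S'}$ is zero. By Theorem \ref{T:A} and Lemma \ref{L:Order}, it remains to show for $c\in\Z$ that $c\beta=0$ forces $c=0$, and that $cw+z(\alpha)=0$ forces $\alpha=0$.

These classes are graphs of classes in $\pi_dE$, for $m=3$ and $m=2$ respectively. So they come from the space $E^p\subset\LL_{m\cdot p}^n$ of links whose first $m-1$ components are standard. A class from $E^p$ that is trivial in $\LL_{m\cdot p}^n$ is trivial in $E^p$, because deleting the last component has a section up to homotopy. Projecting the last component to $X$ gives a map $E^p\to\Omega^pX$ that is compatible with graphing. It takes $\beta$ to $\pm[b_{31},b_{32}]$ and $z(\alpha)$ to $b_{21}\circ\alpha$. It takes $w$ to zero, since for $p=1$ this class dies in $U\simeq\Omega X$. Both claims now follow from \eqref{E:Hilton}.
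\end{proof}

\end{document}
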